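\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\EE{\mathbb{E}}
\def\Ccal{\mathcal{C}}
\def\Ecal{\mathcal{E}}
\def\Mcal{\mathcal{M}}
\def\Ncal{\mathcal{N}}
\def\Vcal{\mathcal{V}}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[The nodal volume of arithmetic random waves]{A short proof of the variance bound for the nodal volume of arithmetic random waves}
\author{Claude}
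\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cherubini and Laaksonen proved the conjecture of Rudnick and Wigman on the variance of the nodal volume of arithmetic random waves in dimension $d\geq4$, with a power saving. We give a short self-contained proof of their theorem. An integration by parts replaces the Kac--Rice expansion and the singular set, and an elementary count of orthogonal triples in $\ZZ^4$ replaces the decoupling and incidence estimates of Bourgain and Demeter. For $d=4$ the proof gives a better exponent.
\end{abstract}

\maketitle

\section{Introduction}

For integers $d\geq2$ and $m\geq1$ put
\[
E=4\pi^2m,\qquad \Ecal=\{\mu\in\ZZ^d:\;|\mu|^2=m\},\qquad \Ncal=|\Ecal|,
\]
and suppose that $\Ncal>0$. The \emph{arithmetic random wave} of energy $E$ is the real function
\[
F(x)=\frac{1}{\sqrt{\Ncal}}\sum_{\mu\in\Ecal}a_\mu e(\mu\cdot x),\qquad x\in\TT^d=\RR^d/\ZZ^d.
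\]
Here $e(t)=e^{2\pi it}$, and the $a_\mu$ are standard complex Gaussians, independent apart from the constraint $a_{-\mu}=\overline{a_\mu}$. Thus $\Delta F=-EF$. We write $\Vcal$ for the $(d-1)$-dimensional volume of $\{F=0\}$.

Rudnick and Wigman~\cite{RW} showed that $\Var(\Vcal)\ll m/\sqrt{\Ncal}$ and conjectured the bound $m/\Ncal$. Asymptotic formulas of order $m/\Ncal^2$ were then found by Krishnapur, Kurlberg and Wigman~\cite{KKW} for $d=2$ and by Benatar and Maffucci~\cite{BM} for $d=3$. Cherubini and Laaksonen~\cite[Theorem~1.1]{CL} settled the conjecture in higher dimensions. We reprove their theorem in the following form. Throughout, $\epsilon>0$ is arbitrary and implied constants depend at most on $d$ and $\epsilon$.

\begin{theorem}\label{thm}
Let $d\geq4$ and $m\geq 1$, with $m$ odd when $d=4$. Then
\[
\Var(\Vcal)\ll m\,\Ncal^{-1-\frac{2}{d-2}+\epsilon}.
\]
\end{theorem}

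For $d\geq5$ this is the bound of~\cite{CL}. For $d=4$ it reads $m\Ncal^{-2+\epsilon}$, where \cite{CL} has $m\Ncal^{-5/3+\epsilon}$. The theorem follows from two estimates involving the set of $4$-correlations
\[
\Ccal=\Ccal^{(d)}_m=\{(\mu_1,\mu_2,\mu_3,\mu_4)\in\Ecal^4:\;\mu_1+\mu_2+\mu_3+\mu_4=0\}.
\]

\begin{proposition}\label{prop:var}
For $d\geq2$ we have $\Var(\Vcal)\ll m|\Ccal|/\Ncal^4$.
\end{proposition}

\begin{proposition}\label{prop:corr}
For $d\geq4$ and all $m\geq1$ we have $|\Ccal|\ll m^{(3d-8)/2+\epsilon}$.
\end{proposition}

In~\cite{CL} the variance is reduced to correlations by expanding the Kac--Rice two-point function outside a singular set and integrating term by term. This also produces an explicit term of order $m/\Ncal^2$, which the theorem does not require and which we do not recover. We start instead from a formula of Angst and Poly~\cite{AP} and separate the trace-free part of the Hessian. Then $\Vcal-\EE[\Vcal]$ becomes the integral of a square-integrable function of $F$ and its first two derivatives, orthogonal to all polynomials of degree at most three. Proposition~\ref{prop:var} follows from Arcones' inequality~\cite{Arcones}. The vanishing of the second Wiener chaos, which lies behind this, is the known explanation of Berry's cancellation, see~\cite{MPRW,ST1}. What we gain is square-integrability. The usual density $\delta(F)|\nabla F|$ lacks it, so that chaos expansions are commonly supplemented by Kac--Rice estimates, as in~\cite{Gass,ST2}.

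The statement of Proposition~\ref{prop:corr} is due to Bourgain and Demeter. For $d\geq5$ it follows from their work on $\ell^2$-decoupling~\cite{BD2}, which is the input used in~\cite{CL}. For $d=4$ they derived it from Siegel's mass formula~\cite[Theorem~4.1(a)]{BD1}. The proof in~\cite{CL} uses their weaker incidence bound~\cite[Theorem~3.1]{BD1}, and this alone accounts for the difference in exponents. We prove the case $d=4$ directly, by the classical device of gluing a lattice to its orthogonal complement (see e.g.~\cite{Nikulin}). All higher dimensions then follow from H\"older's inequality.

None of the results cited above is assumed. We use only textbook facts, namely Jacobi's four-square formula, the divisor bound $\tau(n)\ll n^\epsilon$, and the basic properties of lattices and of Hermite polynomials.

\section{Lattice Points and Their Correlations}

When $d=4$, Jacobi's formula $\Ncal=8\sum_{k\mid m,\,4\nmid k}k$ gives $\Ncal\ll m^{1+\epsilon}$, and $\Ncal\geq8m$ for odd $m$. When $d\geq5$, there are $\gg m^{(d-4)/2}$ vectors $\nu\in\ZZ^{d-4}$ for which $m-|\nu|^2$ is odd and at least $m/2$. Hence $\Ncal\gg m^{(d-2)/2}$ under the hypotheses of Theorem~\ref{thm}. Proposition~\ref{prop:corr} therefore gives $|\Ccal|\ll\Ncal^{3-2/(d-2)+\epsilon}$, and inserting this in Proposition~\ref{prop:var} yields the theorem. It remains to prove the two propositions.

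\subsection{Orthogonal triples}
For positive integers $A,B,C$, let $T(A,B,C)$ be the number of triples of pairwise orthogonal vectors $a,b,c\in\ZZ^4$ with $|a|^2=A$, $|b|^2=B$ and $|c|^2=C$. Give $\QQ^3$ the inner product
\[
\langle x,y\rangle=Ax_1y_1+Bx_2y_2+Cx_3y_3,
\]
and let $\Mcal$ be the set of lattices $M$ with $\ZZ^3\subseteq M\subset\QQ^3$ on which it takes integer values.

\begin{lemma}\label{lem:glue}
We have $T(A,B,C)\ll\tau(ABC)\,|\Mcal|$.
\end{lemma}

\begin{proof}
A triple defines an isometric embedding $\iota(x)=x_1a+x_2b+x_3c$ of $\QQ^3$ in $\QQ^4$, and a lattice $M=\iota^{-1}(\ZZ^4)\in\Mcal$. Let $M^*$ be the dual lattice. The Gram determinant $D=[M^*:M]$ of $M$ divides $ABC$. As $\ZZ^4/\iota(M)$ is torsion-free of rank one, we can write
\[
\ZZ^4=\iota(M)\oplus\ZZ z,\qquad z=\iota(y)+\nu,\qquad \nu\perp a,b,c.
\]
Here $y\in M^*$, and changing $z$ moves $y$ freely within its class modulo $M$. Comparing covolumes gives $|\nu|^2=1/D$, so
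\begin{equation}\label{eq:glue}
\langle y,y\rangle\equiv-1/D\pmod1.
\end{equation}
If $ky\in M$ for an integer $k$, then $\langle ky,y\rangle\in\ZZ$ and so $D\mid k$. Thus $y$ generates $M^*/M$, and every class satisfying~\eqref{eq:glue} has the form $ky$ with $k^2\equiv1\pmod D$. For each $M$ there are therefore at most $2\tau(D)$ possible classes.

Finally, suppose that two triples give the same $M$ and the same class. We may take the same $y$ for both. The linear map that sends $a,b,c,\nu$ to the corresponding vectors of the second triple is then an isometry taking $\ZZ^4$ onto itself. So it is one of the $384$ signed permutations.
\end{proof}

\begin{lemma}\label{lem:over}
We have $|\Mcal|\leq\tau(ABC)^5\sqrt{G}$, where
\[
G=\gcd(A,B,C)\gcd(A,B)\gcd(A,C)\gcd(B,C).
\]
\end{lemma}

\begin{proof}
The finite group $M/\ZZ^3$ is the sum of its $p$-parts, so $M$ is determined by the lattices $M_p=M\cap\ZZ[1/p]^3$. Fix a prime $p$, and permute the coordinates so that its exponents in $A,B,C$ are $\alpha\leq\beta\leq\gamma$. Taking inner products with $\ZZ^3$ shows that
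\[
\ZZ^3\subseteq M_p\subseteq p^{-\alpha}\ZZ\times p^{-\beta}\ZZ\times p^{-\gamma}\ZZ.
\]
In particular $M_p=\ZZ^3$ unless $\gamma\geq1$. By choosing a triangular basis we see that $M_p$ is generated by $\ZZ^3$ and three vectors
\[
(x_1,0,0),\qquad(r,x_2,0),\qquad(s,t,x_3),
\]
with $x_i\in\{1,p^{-1},\ldots,p^{-\gamma}\}$ and $r,s,t\in\ZZ[1/p]\cap[0,1)$. There are at most $(\gamma+1)^3p^\alpha$ choices for $x_1,x_2,x_3,s$. These determine $Ar^2$ and $Bt^2$ modulo $1$, since the vectors have integer squared length.

If $A(r^2-r_0^2)\in\ZZ$ with $r,r_0\in\ZZ[1/p]$, then one of $r\pm r_0$ lies in $p^{-\lfloor\alpha/2\rfloor}\ZZ$. This leaves at most $2p^{\alpha/2}$ values of $r$, and likewise at most $2p^{\beta/2}$ values of $t$. For $\gamma\geq1$ the number of possible $M_p$ is thus at most
\[
4(\gamma+1)^3p^{(3\alpha+\beta)/2}\leq(\gamma+1)^5p^{(3\alpha+\beta)/2}.
\]
The exponent of $p$ in $G$ is $3\alpha+\beta$, so multiplying over $p\mid ABC$ finishes the proof.
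\end{proof}

\subsection{Proof of Proposition~\ref{prop:corr}}
First let $d=4$ and put $n=4m$. To a correlation we attach the vectors
\[
a=\mu_1+\mu_2,\qquad b=\mu_1+\mu_3,\qquad c=\mu_1+\mu_4.
\]
They determine it, as $a+b+c=2\mu_1$. Since $\mu_1=a+b+\mu_4$, we have
\[
2\,a\cdot b=|\mu_1|^2+|\mu_1-a-b|^2-|\mu_1-a|^2-|\mu_1-b|^2=0,
\]
and likewise for the other pairs. Hence $|a|^2+|b|^2+|c|^2=n$. If one of $a,b,c$ is zero, the $\mu_i$ cancel in pairs, which accounts for at most $3\Ncal^2\ll n^{2+\epsilon}$ correlations. By Lemmas~\ref{lem:glue} and~\ref{lem:over}, it suffices to show that the sum of $\sqrt G$ over positive $A,B,C$ with $A+B+C=n$ is $\ll n^{2+\epsilon}$.

By symmetry we may assume that $\gcd(B,C)$ is the least of the three pairwise greatest common divisors. Then $\sqrt G\leq st$, where $s=\gcd(A,B)$ and $t=\gcd(A,C)$. Given $A$ and its divisors $s,t$, the number $B$ lies in a single class modulo $\lcm(s,t)\leq n$, so it takes at most $2n/\lcm(s,t)$ values. Moreover $st/\lcm(s,t)=\gcd(A,B,C)$ divides $\gcd(A,n)$. The sum is therefore
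\[
\ll n\sum_{A\leq n}\tau(A)^2\gcd(A,n)\ll n^{1+\epsilon}\sum_{k\mid n}k\cdot\frac nk\ll n^{2+2\epsilon},
\]
which settles the case $d=4$.

Now let $d\geq5$. For an integer $|k|\leq\sqrt m$, let $S_k(x)$ be the sum of $e(\nu\cdot x)$ over $\nu\in\ZZ^{d-1}$ with $|\nu|^2=m-k^2$. We sort the correlations by their last coordinates and apply H\"older's inequality:
\[
|\Ccal^{(d)}_m|=\sum_{k_1+k_2+k_3+k_4=0}\int_{\TT^{d-1}}S_{k_1}S_{k_2}S_{k_3}S_{k_4}\,dx
\ll m^{3/2}\max_k\|S_k\|_4^4\leq m^{3/2}\max_{0\leq j\leq m}|\Ccal^{(d-1)}_j|.
\]
As $|\Ccal_0^{(d-1)}|=1$, the proposition follows by induction on $d$.\qed

\section{Proof of Proposition~\ref{prop:var}}

We first write $\Vcal$ as an ordinary integral and then bound the covariance of the integrand. One lemma is postponed to section~\ref{S:rank}.

\subsection{An integral formula}
Consider the stationary Gaussian field $Z=(u,v,w)$, with values in $\RR\times\RR^d\times\RR^{d\times d}$, given by
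\[
u=F,\qquad v=\sqrt{d/E}\;\nabla F,\qquad w=\frac1E\Hess F+\frac Fd\,I,
\]
and put $\rho=(u^2+|v|^2)^{1/2}$. The equation $\Delta F=-EF$ and Green's identity give
\begin{equation}\label{eq:green}
\tr w=0,\qquad\int_{\TT^d}\bigl(|v|^2-d\,u^2\bigr)\,dx=0.
\end{equation}
The fields $u,v,w$ arise from $F$ on multiplying $a_\mu$ by
\begin{equation}\label{eq:mult}
1,\qquad i\sqrt{d/m}\;\mu,\qquad I/d-\mu\mu^t/m,
\end{equation}
respectively. Since $\Ecal$ is invariant under signed permutations, its odd moments vanish and the average of $\mu\mu^t/m$ is $I/d$. It follows that, at each point, $(u,v)$ is a standard Gaussian vector in $\RR^{d+1}$ and is independent of $w$. The last matrix in~\eqref{eq:mult} has squared Euclidean norm $1-1/d$, so $\EE[|w|^2]<1$.

The next identity is the formula of~\cite[\S2.4]{AP}, rescaled to suit an eigenfunction.

\begin{lemma}\label{lem:formula}
Almost surely,
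\[
\Vcal=\frac{\sqrt{dE}}2\int_{\TT^d}\Bigl(\frac{|u|}{\rho}+\sgn(u)\frac{v^twv}{\rho^3}\Bigr)\,dx.
\]
\end{lemma}

\begin{proof}
For each $x$, the linear map $F\mapsto(u(x),v(x))$ sends the real eigenspace, of dimension $\Ncal$, onto $\RR^{d+1}$. So the pairs $(F,x)$ with $\rho(x)=0$ form a manifold of dimension $\Ncal-1$, whose projection to the eigenspace is a null set. Almost surely, then, the nodal set is a smooth hypersurface and $v/\rho$ is a smooth vector field on $\TT^d$. On the nodal set this field is the unit normal pointing into $\{u>0\}$. The divergence theorem on $\{u>0\}$ and on $\{u<0\}$ gives
\[
2\Vcal=-\int_{\TT^d}\sgn(u)\Div(v/\rho)\,dx.
\]
We have $\nabla u=\sqrt{dE}\,v/d$ and $\nabla v=\sqrt{dE}\,(w-uI/d)$. Hence $\Div v=-\sqrt{dE}\,u$ and $\rho\nabla\rho=\sqrt{dE}\,wv$, so that $\Div(v/\rho)=-\sqrt{dE}\,(u/\rho+v^twv/\rho^3)$.
\end{proof}

\subsection{Hermite rank}
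A function on a Euclidean space has \emph{Hermite rank at least four} if, for the standard Gaussian measure, it is square-integrable and orthogonal to every polynomial of degree at most three. In the next lemma $u,v,w$ denote free variables in $\RR\times\RR^d\times\RR^{d\times d}$.

\begin{lemma}\label{lem:rank}
There are constants $c_0,c_1$, depending only on $d\geq2$, such that
\[
\Psi(u,v,w)=\Bigl(\frac{|u|}{\rho}-c_0-c_1(|v|^2-d\,u^2)\Bigr)+\sgn(u)\,\frac{v^twv-|v|^2\tr(w)/d}{\rho^3}
\]
has Hermite rank at least four.
\end{lemma}

We combine this with a form of Arcones' inequality~\cite[Lemma~1]{Arcones}, whose standard proof we recall.

\begin{lemma}\label{lem:arcones}
Let $X,Y$ be jointly Gaussian vectors, each of them standard, and let $\sigma$ be the operator norm of $\EE[XY^t]$. If $f$ has Hermite rank at least four, then
\[
|\EE[f(X)f(Y)]|\leq\sigma^4\,\EE[f(X)^2].
\]
\end{lemma}

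\begin{proof}
By the singular value decomposition, $X$ and $Y$ have orthogonal transforms $X'$ and $Y'$ whose cross-covariance is diagonal, with entries $0\leq\sigma_i\leq\sigma\leq1$. The orthonormal Hermite polynomials $H_k$, indexed by multi-indices, then satisfy
\[
\EE[H_k(X')H_l(Y')]=\delta_{kl}\prod_i\sigma_i^{k_i}.
\]
Expand $f(X)$ in the $H_k(X')$ and $f(Y)$ in the $H_l(Y')$. Only terms of degree at least four occur, and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:var}}
By Lemma~\ref{lem:formula} and~\eqref{eq:green},
\[
\Vcal=\frac{\sqrt{dE}}2\Bigl(c_0+\int_{\TT^d}\Psi(Z(x))\,dx\Bigr).
\]
The vector $Z(x)$ is not standard, but we can make it so by adding noise to $w$. The covariance matrix $\Sigma$ of $w(x)\in\RR^{d\times d}$ has trace less than $1$, so $I-\Sigma$ is positive definite. Take centred Gaussian vectors $\xi,\xi'$ with covariance $I-\Sigma$, independent of each other and of $F$. Then
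\[
X=Z(0)+(0,0,\xi),\qquad Y=Z(x)+(0,0,\xi')
\]
are standard, with cross-covariance $K(x)=\EE[Z(0)Z(x)^t]$. Since $\Psi$ is affine in $w$, averaging over $\xi,\xi'$ turns $\Psi(X)$ and $\Psi(Y)$ back into $\Psi(Z(0))$ and $\Psi(Z(x))$. In particular these variables are square-integrable, and Lemmas~\ref{lem:rank} and~\ref{lem:arcones} give
\[
\EE[\Psi(Z(0))\Psi(Z(x))]=\EE[\Psi(X)\Psi(Y)]\ll\sum_{i,j}K_{ij}(x)^4.
\]
By~\eqref{eq:mult}, each entry $K_{ij}(x)$ has the form $\Ncal^{-1}\sum_{\mu\in\Ecal}b_\mu e(\mu\cdot x)$ with $|b_\mu|\leq d$. Its fourth power thus has integral at most $d^4|\Ccal|/\Ncal^4$. By stationarity,
\[
\Var(\Vcal)\leq\frac{dE}4\int_{\TT^d}\EE[\Psi(Z(0))\Psi(Z(x))]\,dx\ll\frac{m|\Ccal|}{\Ncal^4},
\]
as claimed.\qed

\section{Proof of Lemma~\ref{lem:rank}}\label{S:rank}

Here $(u,v,w)$ is a standard Gaussian vector. We treat the two summands of $\Psi$ separately.

The bounded function $|u|/\rho$ is even in $u$, radial in $v$, and does not involve $w$. Its orthogonal projection onto the polynomials of degree at most three has the same three properties. It is therefore a combination of $1$, $u^2$ and $|v|^2$, which we write as
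\[
c_0+c_1(|v|^2-d\,u^2)+c_2(\rho^2-d-1).
\]
The three terms are orthogonal, because $\Var(u^2)=2$ and $\Var(|v|^2)=2d$. Now $|u|/\rho$ depends only on the direction of $(u,v)$, which is independent of the length $\rho$. Hence $c_2=0$, and the first summand has Hermite rank at least four.

The second summand is $O(|w|/\rho)$. It is square-integrable because $\rho^{-2}$ is locally integrable on $\RR^{d+1}$ for $d\geq2$. It is odd in $u$, odd in $w$ and even in $v$, so it is orthogonal to every monomial that lacks one of these parities. A monomial of degree at most three with all three parities cannot involve $v$. But the summand has mean zero on each sphere $|v|=\text{const}$, so it is orthogonal to those monomials as well.\qed

\end{document}
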